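\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\C}{\mathcal C}
\newcommand{\A}{\mathcal A}
\newcommand{\M}{\mathcal M}
\newcommand{\LL}{\mathbb L}
\newcommand{\lt}{\operatorname{lt}}
\newcommand{\ini}{\operatorname{in}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\Op}{\widetilde{\mathcal O}_+}

\begin{document}

\title[Singularities of critical growth]{Logarithmic singularities of critical growth\\ for nonlinear partial differential equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Consider a nonlinear polynomial equation $\partial_t^mu=f$ whose most singular terms contain no tangential derivative. We prove that it always has a solution singular along $t=0$, led by $t^\sigma$ times powers of iterated logarithms, where $\sigma$ is Kobayashi's characteristic exponent. No nonresonance or nondegeneracy condition is needed, and in the resonant case the power of $\log t$ is optimal. We also extend a theorem of Tahara and Yamane to equations whose most singular terms do contain tangential derivatives. Nonlinear wave equations are treated as an application. The proofs rest on existence theorems for singular equations that are not Fuchsian.
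\end{abstract}

\maketitle

\part*{Introduction}

This paper is about solutions of holomorphic partial differential equations that become singular on a noncharacteristic hypersurface $t=0$. Linear equations have no such solutions \cite{Z}. Nonlinear ones have them in many shapes: $u_{tt}=-u_t^2$ is solved by $\log t$, while $u_{tt}=uu_t^2$ has a solution behaving like $\sqrt{2\log(1/t)}$.

Expansions led by a power of $t$ were studied by Kichenassamy and Srinivasan \cite{KS}, and logarithmic blow-up for $\square u=e^u$ by Kichenassamy and Littman \cite{KL}. For an equation of order $m$, Kobayashi \cite{Ko} introduced a characteristic exponent $\sigma$. He proved that a solution which is $O(t^{\sigma'})$ with $\sigma'>\sigma$ extends holomorphically across $t=0$ (see also \cite{LT}). He also constructed solutions led by $a(x)t^\sigma$ under further conditions, among them $\sigma\notin\{0,\dots,m-2\}$.

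Tahara and Yamane \cite{TY} treated the resonant case $\sigma=l\in\{0,\dots,m-2\}$ and obtained solutions led by $a(x)t^l\log t$; see also \cite{TY2} and the survey \cite{T}. They assume that the most singular terms
\begin{itemize}
\item[(a)] contain no derivative in $x$,
\item[(b)] contain no factor with at most $l$ derivatives in $t$,
\item[(c)] lead to an equation for $a(x)$ that has a nonzero root.
\end{itemize}

We prove three results. Theorem~\ref{thm:main} removes (b) and (c) for polynomial equations, and holds whether $\sigma$ is resonant or not. Under (a) alone, Kobayashi's exponent is thus always the exact threshold for removability. Theorem~\ref{thm:remov} shows that the power of $\log t$ found in the resonant case cannot be lowered. Theorem~\ref{thm:tang} removes (a) from the theorem of \cite{TY}, for entire nonlinearities, at all points outside an analytic set; this set cannot be dispensed with. We have not been able to remove all three conditions at once (Remark~\ref{rem:open}).

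The papers above reduce the problem to Fuchsian equations, as studied in \cite{GT,TYz}. Without (b) the linearized equation can have an irregular singularity, and without (a) its indicial part is a partial differential operator. For the formal theory we rely on the work of Aschenbrenner, van den Dries and van der Hoeven \cite{ADH}, combined with a Newton polygon process as in \cite{Ca}. Realizing a formal series through its minimal annihilator is an idea taken from \cite{H}. Making an error flat before removing it follows Ramis--Sibuya \cite{RS} and \=Ouchi \cite{O}.

Part~\ref{part:one} contains the results and reduces them to four existence theorems. Those theorems are proved in Part~\ref{part:two}.

\part{Logarithmic singularities}\label{part:one}

\section{Main results}

Put $I_m=\{(j,\alpha)\in\mathbb N\times\mathbb N^n;\ j+|\alpha|\le m,\ j<m\}$ and consider
\begin{equation}\label{eq:main}
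\partial_t^mu=f\bigl(t,x,(\partial_t^j\partial_x^\alpha u)_{(j,\alpha)\in I_m}\bigr).
\end{equation}
The function $f(t,x,U)$ is holomorphic for small $t$ and for $x$ in a polydisc $D$, and is entire in $U$. With the notation of \cite{TY},
\[
f=\sum_{\mu\in\M}\sum_{k\ge0}f_{\mu,k}(x)t^{k_\mu+k}U^\mu,\qquad f_{\mu,0}\not\equiv0,
\]
\[
|\mu|=\sum\mu_{j,\alpha},\qquad\gamma(\mu)=\sum j\mu_{j,\alpha},\qquad
\sigma=\sup_{\mu\in\M,\ |\mu|\ge2}\frac{\gamma(\mu)-m-k_\mu}{|\mu|-1}.
\]
We assume throughout that the set $\M_0$ on which the supremum is attained is not empty. This is automatic if $f$ is a nonlinear polynomial in $U$. Then $\sigma<m-1$, and $\sigma$ is rational, with denominator $q$, say. The number
\[
\delta(\mu)=m-\sigma+k_\mu-\gamma(\mu)+\sigma|\mu|
\]
vanishes on $\M_0$ and is at least $1/q$ on $\M\setminus\M_0$.

Let $\vartheta=t\partial_t$ and $[\rho;j]=\rho(\rho-1)\cdots(\rho-j+1)$. For $u=t^\sigma w$, the equation becomes
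\begin{equation}\label{eq:w}
[\vartheta+\sigma;m]w=\sum_{\mu,k}f_{\mu,k}(x)t^{\delta(\mu)+k}W^\mu,\qquad W_{j,\alpha}=[\vartheta+\sigma;j]\partial_x^\alpha w.
\end{equation}
Dropping the positive powers of $t$ gives the \emph{reduced equation}
\[
P(w):=[\vartheta+\sigma;m]w-\sum_{\mu\in\M_0}f_{\mu,0}(x)W^\mu=0.
\]
We call \eqref{eq:main} \emph{resonant} if $\sigma=l\in\{0,\dots,m-2\}$. In that case $\sum(j-l)\mu_{j,\alpha}\ge m-l$ on $\M_0$, so that
\begin{equation}\label{eq:two}
\text{each $W^\mu$ with $\mu\in\M_0$ has at least two factors with $j>l$.}
\end{equation}
Condition (A2) of \cite{TY} is the conjunction of the following two:
\begin{itemize}
\item[(A2a)] if $\mu\in\M_0$ and $\mu_{j,\alpha}\ne0$, then $\alpha=0$;
\item[(A2b)] if $\mu\in\M_0$ and $\mu_{j,\alpha}\ne0$, then $j>l$.
\end{itemize}

Put $s=\ell_0=\log(1/t)$ and $\ell_{i+1}=\log\ell_i$, so that $\vartheta=-\partial_s$. Fix $x_0\in D$. Let $B_R$ be the polydisc of radius $R$ about $x_0$, and let $\Sigma_{T,\theta}=\{T+z;\ |\arg z|<\theta\}$. We use two classes of functions.
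\begin{itemize}
\item $\A$ is the ring of germs at $(\infty,x_0)$ of functions of $(s,x)$ holomorphic on some $\Sigma_{T,\theta}\times B_R$. The symbols $O$, $o$, $\sim$ refer to $s\to\infty$, uniformly on such a set. We shrink this set freely, so estimates may be differentiated.
\item $\Op$ consists, as in \cite{TY}, of the functions holomorphic on some set $\{0<|t|<\varepsilon(\arg t)\}\times B_R$, with $\varepsilon>0$ continuous on $\mathbb R$, that are $O(|t|^a)$ for some $a>0$ whenever $\arg t$ stays bounded.
\end{itemize}
In the variable $t$, the sector $\Sigma_{T,\theta}$ is itself of the form $\{0<|t|<\varepsilon(\arg t)\}$.

Suppose that $f$ is a polynomial in $U$. Let $P_d$ be the homogeneous part of degree $d$ of $P$, regarded as a polynomial in the $\partial_s^j\partial_x^\alpha w$. The \emph{weight} of a monomial is its total number of $s$-derivatives. If $P_d\ne0$, let $\omega_d$ be the least weight occurring in $P_d$. Define
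\[
\kappa=\min_{d\ge2,\ P_d\neq0}\frac{\omega_d-\omega_1}{d-1}.
\]
In the resonant case $\omega_1=1$, and $\kappa>0$ by \eqref{eq:two}. Otherwise $\omega_1=0$.

\begin{theorem}\label{thm:main}
Let $f$ be a nonlinear polynomial in $U$ satisfying {\rm(A2a)}. For every $x_0$ outside a countable union of proper analytic subsets of $D$, equation \eqref{eq:main} has a solution $u\in\A$ with
\[
u\sim a(x)\,t^\sigma\Bigl(\log\frac1t\Bigr)^{\kappa}\ell_1^{\kappa_1}\cdots\ell_p^{\kappa_p},\qquad a(x_0)\ne0,
\]
for some $p\geq 0$ and $\kappa_i\in\mathbb Q$. In particular, $u$ is singular at every point $(0,x)$ with $x$ near $x_0$.
\end{theorem}

\begin{remark}\label{rem:lead}
The factor $a\ell_1^{\kappa_1}\cdots\ell_p^{\kappa_p}$ can be taken from any nonzero formal zero of the polynomial $\ini_\kappa P$ of \S\ref{sec:formal}. In particular, suppose that the coefficient of $s^{\kappa-\omega_1}$ in $P(as^\kappa)$, a polynomial in $a$, has a nonzero root. Then we may take that root and $p=0$.
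\end{remark}

\begin{theorem}\label{thm:remov}
Let $f$ be a nonlinear polynomial in $U$, and let $\sigma=l$ be resonant. If a solution $u\in\A$ is $O(t^ls^{\kappa'})$ for some $\kappa'<\kappa$, then it extends holomorphically to a neighborhood of $(0,x_0)$.
\end{theorem}

For the third result, $f$ may be entire in $U$. Let $\sigma=l$ be resonant and put $|\mu|_l=\sum_{j\le l}\mu_{j,\alpha}$. We assume:
\begin{itemize}
\item[(A3$'$)] $|\mu|_l\le K(1+\delta(\mu))$ for all $\mu\in\M$, with some constant $K$.
\end{itemize}
This holds for polynomials. It also follows from (A2b) together with condition (A3) of \cite{TY}, which says that $\delta(\mu)\ge C|\mu|_l$ off $\M_0$ for some $C>0$.

\begin{definition}
Let $\mathcal L=\sum c_{j,\alpha}(x)\vartheta^j\partial_x^\alpha$. Its \emph{polygon} is the convex hull of the quadrants $(j,|\alpha|)-\mathbb R_+^2$ with $c_{j,\alpha}\not\equiv0$. The point $x_0$ is \emph{regular} for $\mathcal L$ if for every vertex $(j,d)$ there is $\alpha$ with $|\alpha|=d$ and $c_{j,\alpha}(x_0)\ne0$.
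\end{definition}

The points that are not regular lie in a proper analytic subset.

\begin{theorem}\label{thm:tang}
Let $\sigma=l$ be resonant and assume {\rm(A3$'$)}. Let $w_0=a(x)\log t+b(x)$, with $a,b$ holomorphic near $x_0$. Suppose that the linearization of $P$ at $w_0$ has coefficients independent of $t$, and that $x_0$ is regular for it. Then \eqref{eq:main} has a solution
\[
u=t^l\{a(x)\log t+b(x)+v(t,x)\},\qquad v\in\Op,
\]
if and only if $P(w_0)=0$.
\end{theorem}

Under (A2b) the independence of $t$ is automatic and $b$ is arbitrary. The condition $P(w_0)=0$ is then the partial differential equation
\[
\beta_{m,l}\,a=\sum_{\mu\in\M_0}f_{\mu,0}\prod_{j,\alpha}(\beta_{j,l}\partial_x^\alpha a)^{\mu_{j,\alpha}},\qquad\beta_{j,l}=(-1)^{j-l-1}l!\,(j-l-1)!.
\]
If (A2a) holds too, every point is regular, and we recover the main theorem of \cite{TY}.

\begin{example}
The equation $\partial_t^4u=(\partial_t^3u)^2u+\partial_t^2u\,\partial_tu\,\partial_x^\alpha u$ is listed in the arXiv version of \cite{TY}, although it violates (A2b). Here $\sigma=1$ and $\kappa=1/2$. Remark~\ref{rem:lead} gives a solution $u\sim2t\sqrt{\log t}$.
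\end{example}

\begin{example}
Iterated logarithms do occur. For $u_{ttt}=uu_t^2(tu_{tt}+u_t)+\Delta_xu$ we have $\sigma=0$, $\kappa=1$ and $\ini_1P=-2\pi-Y\pi^2\pi'$, where $\pi=Y+Y'$. A nonzero formal zero satisfies $Y\sim\pi$ and $(\pi^3)'\sim-6$. Hence there is a solution
\[
u\sim\bigl(6\log\log(1/t)\bigr)^{1/3}\log t.
\]
\end{example}

\begin{example}
The equation $u_{tt}=u_{x_1}u_t^2+\Delta_xu+h(t,x)$ violates both (A2a) and (A2b). The function $w_0=x_1-\log t$ solves the reduced equation, and the linearization is the heat-type operator $\vartheta^2+\vartheta-\partial_{x_1}$. So there is a solution $x_1-\log t+v$ with $v\in\Op$.
\end{example}

\begin{example}
Neither regularity nor (A3$'$) can be deleted from Theorem~\ref{thm:tang}.

(1) For $u_{tt}=-u_t^2+x^2u_tu_{tx}+x$ and $w_0=\log t$, all hypotheses hold except regularity at $x_0=0$. Suppose that $\log t+v$ is a solution with $v\in\Op$. Then $y=\vartheta v$ satisfies
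\[
\vartheta y+y+y^2-x^2(1+y)y_x=t^2x.
\]
If $y(te^{2\pi i},x)-y(t,x)$ were not zero, its first nonzero Taylor coefficient $h(t)$ in $x$ would satisfy $\vartheta h=-(1+o(1))h$. This contradicts $h\to0$. So $y$ is single-valued, hence holomorphic at the origin. Its coefficient of $t$ vanishes, and its coefficient of $t^2$ solves $3y_2-x^2y_2'=x$. Thus $y_2=\sum_{k\geq1}(k-1)!\,(x/3)^k$, which diverges. (Compare the totally characteristic equations of \cite{CT}.)

(2) For $u_{tt}=-u_t^2+e^{-3u}$ and $w_0=\log t$, only (A3$'$) fails. If $u=\log t+v$ with $v\in\Op$, then $t^2(u_{tt}+u_t^2)\to0$, whereas $t^2e^{-3u}\to\infty$.
\end{example}

\begin{remark}\label{rem:open}
We do not know whether (A2a) can be deleted from Theorem~\ref{thm:main}. For instance, neither of our existence theorems gives a singular solution of $u_{tt}=uu_t^2+u_tu_{tx}$.
\end{remark}

\section{Formal solutions}\label{sec:formal}

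Let $\C$ be an algebraically closed field of characteristic zero. Regard the $\ell_i$ as symbols, with $\ell_0=s$ and $\ell_i'=(\ell_0\cdots\ell_{i-1})^{-1}$. Define
\[
\LL_{p,q}=\C((\ell_p^{-1/q}))\cdots((\ell_0^{-1/q})),\qquad\LL_p=\bigcup_q\LL_{p,q},\qquad\LL=\bigcup_p\LL_p,
\]
and $\LL_{-1}=\C$. A \emph{term} is a product $c\ell_0^{\rho_0}\cdots\ell_p^{\rho_p}$ with $c\in\C\setminus\{0\}$ and $\rho_i\in\mathbb Q$. Every $y\ne0$ has a leading term $\lt y$, and $\deg y$ denotes the exponent of $s$ in it.

For $z\in\LL$, we write $z(\log s)$ for the result of replacing each $\ell_i$ by $\ell_{i+1}$. Let $\LL^\sharp\supset\LL$ be the field of series $\sum_iz_i(\log s)s^{\rho_i}$, where $z_i\in\LL$ and $\rho_0>\rho_1>\cdots$ are rationals with a common denominator.

We quote the following from \cite{ADH}, in its terminology. Let $K$ be a d-valued field of $H$-type with surjective derivation. If $K$ is a directed union of spherically complete grounded d-valued subfields, then it is $\omega$-free and newtonian (11.7.15, 15.0.1). If $K$ is moreover algebraically closed, then it is weakly differentially closed (14.5.3) and has no proper immediate differentially algebraic asymptotic extension (14.0.2).

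These hypotheses hold for $\LL$, the subfields being the $\LL_{p,q}$. For surjectivity, every element of $\LL_{p,q}$ has a primitive in $\LL_{p,q}+\C\ell_{p+1}$. This follows by induction on $p$, integrating termwise in $s$, because $\rho+\partial$ is invertible on $\LL_{p-1,q}$ for $\rho\ne0$. Also, $\LL^\sharp$ is an immediate asymptotic extension of $\LL$, since $\lt(y')=\lt((\lt y)')$ whenever $\lt y\notin\C$. We obtain:
\begin{itemize}
\item[(F1)] every nonconstant differential polynomial over $\LL$ has a zero in $\LL$;
\item[(F2)] an element of $\LL^\sharp$ that is differentially algebraic over $\C$ lies in $\LL$.
\end{itemize}

Let $Q\ne0$ be a differential polynomial over $\LL^\sharp$. Write it in the indeterminates $(s\partial_s)^jY$, and let $e_d$ be the largest degree of a coefficient of its homogeneous part $Q_d$. For $\rho\in\mathbb Q$ put $e(\rho)=\max_d(e_d+d\rho)$. Then
\[
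Q\bigl(s^\rho Y(\log s)\bigr)=s^{e(\rho)}\,(\ini_\rho Q)(Y)(\log s)+\text{lower powers of }s.
\]
This defines a differential polynomial $\ini_\rho Q$ over $\LL$. It has a nonzero part of degree $d$ exactly when $d$ attains the maximum. If $Q\in\C\{Y\}$, then $\ini_\rho Q\in\C\{Y\}$ and $e_d=-\omega_d$, where $\omega_d$ is the least weight in $Q_d$.

\begin{lemma}\label{lem:lift}
Let $0\ne Q\in\C\{Y\}$, and let $0\ne z\in\LL$ be a zero of $\ini_\rho Q$. Then $Q$ has a zero in $\LL$ with leading term $s^\rho(\lt z)(\log s)$.
\end{lemma}

\begin{proof}
Put $\tilde Q(Y)=Q(s^\rho z(\log s)+Y)$. Then $\ini_\rho\tilde Q=(\ini_\rho Q)(z+Y)$. Let $\nu\ge1$ be the least degree occurring in this polynomial; we call it the multiplicity of $z$.

If $\tilde Q(0)=0$, we stop. Otherwise, let $\tilde\rho$ be the largest number at which $d=0$ attains the maximum for $\tilde Q$. By convexity, $\tilde\rho<\rho$, and $N=\ini_{\tilde\rho}\tilde Q$ has a nonzero constant term and degree between $1$ and $\nu$. By (F1) it has a zero $\tilde z\neq0$, of multiplicity $\tilde\nu$, say. We repeat the step with $(\tilde Q,\tilde\rho,\tilde z)$.

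Suppose that the exponents of $s$ in $\tilde Q$ lie in $q^{-1}\mathbb Z$, and that $\tilde\rho$ has order $h$ modulo this group. All degrees occurring in $N$ are then multiples of $h$. So $c\mapsto N(c\tilde z)$, for constant $c$, is a nonzero polynomial in $c^h$ of degree at most $\nu$ in $c$. It vanishes to order at least $\tilde\nu$ at $c=1$, hence at all $h$-th roots of unity. Therefore $h\tilde\nu\le\nu$.

It follows that all the exponents produced have a common denominator. The degrees of the errors $\tilde Q(0)$ decrease strictly, so they tend to $-\infty$. We obtain a zero of $Q$ in $\LL^\sharp$, and (F2) applies.
\end{proof}

\begin{lemma}\label{lem:zero}
Every inhomogeneous $Q\in\C\{Y\}$ has a nonzero zero in $\LL$.
\end{lemma}

\begin{proof}
We use induction on $\sum_{Q_d\ne0}(1+\omega_d)$. If no $\omega_d$ vanishes, then $Q(1)=0$. If at least two vanish, then $Q$ has a nonzero zero in $\C$.

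Suppose that exactly one vanishes. Choose $\rho$ at which $\max(d\rho-\omega_d)$ is attained twice; necessarily $\rho\ne0$. Then $N=\ini_\rho Q$ is inhomogeneous. For $d$ attaining the maximum, let $H_d$ be the part of weight $\omega_d$ of $Q_d$. We have
\[
N_d=H_d\bigl(([\partial+\rho;j]Y)_j\bigr)=H_d+\text{terms of lower weight}.
\]
Take such a $d$ with $\omega_d>0$. It suffices to show that $N_d\ne H_d$, for then the induction hypothesis applies to $N$ and Lemma~\ref{lem:lift} finishes the proof.

If $N_d=H_d$, then $H_d(s^\rho z(\log s))=s^{d\rho-\omega_d}H_d(z)(\log s)$ for all $z$. Since $H_d(1)=0$, we get $H_d(y_p)=0$ for all $p$, where $y_p=(\ell_0\cdots\ell_p)^\rho$. The transcendence degree of $\C\langle y_p\rangle$ is therefore bounded independently of $p$.

However, for each $i\le p$ this field contains an element whose leading monomial is a nonzero power of $\ell_i$. Indeed, if this holds below $i$, some element is led by a nonzero power of $\ell_i\cdots\ell_p$. Its logarithmic derivative is led by $(\ell_0\cdots\ell_i)^{-1}$, which gives the claim for $i$. These $p+1$ elements are algebraically independent, a contradiction.
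\end{proof}

\section{Reduction to singular equations}\label{sec:red}

For Theorem~\ref{thm:main}, let $\C_0$ be the countable field generated over $\mathbb Q$ by the $f_{\mu,0}$ with $\mu\in\M_0$. Choose $x_0$ at which no nonzero element of the ring $\mathbb Q[f_{\mu,0};\mu\in\M_0]$ vanishes. By the implicit function theorem, every irreducible polynomial over $\C_0$ splits in the ring of holomorphic germs at $x_0$. The germs algebraic over $\C_0$ thus form an algebraically closed field, which we take as $\C$. Terms are now invertible elements of $\A$.

\begin{proposition}\label{prop:real}
Let $E\subset\LL\setminus\{0\}$ be a finite set of elements differentially algebraic over $\C$. There is a homomorphism of differential $\C$-algebras $\phi:\C\{E\}\to\A$ with $\phi(e)\sim\lt e$ for all $e\in E$.
\end{proposition}

\begin{proof}
We use induction on $p$, where $E\subset\LL_p$. The case $p=-1$ is trivial.

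By the primitive element theorem \cite{Kol}, $\C(s)\langle E\rangle=\C(s)\langle y\rangle$ for some $y\in\LL_p$. Let $Q\in\C[s]\{Y\}$ be an irreducible annihilator of $y$ of least order $r$, and put $S=\partial Q/\partial Y^{(r)}$. Then $S(y)\ne0$. Every annihilator of $y$, multiplied by a power of $S$, lies in the differential ideal generated by $Q$.

Let $\mathcal B\subset\C[s^{\pm1}]\{Y\}$ be the finite set consisting of $Q$, of numerators and denominators expressing $E$ through $y$, and of the partial derivatives of $Q$ with respect to the $\partial_s^jY$ and to the $(s\partial_s)^jY$. It suffices to find a zero $\tilde y\in\A$ of $Q$ such that $B(\tilde y)\sim\lt B(y)$ whenever $B\in\mathcal B$ and $B(y)\ne0$. Then $y\mapsto\tilde y$ defines $\phi$.

\emph{Step 1.} Write $y=\sum z_i(\log s)s^{\rho_i}$ with $z_i\in\LL_{p-1}$. If $Q^*\in\C\{Y\}$ annihilates $y$, then $\ini_{\rho_0}Q^*$ annihilates $z_0$. Subtracting the first summand and repeating, we see that every $z_i$ is differentially algebraic.

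Let $N$ be large, and let $y_N$ be the part of $y$ with $\rho_i>-3N$. Apply the induction hypothesis, in the variable $\tau=\log s$, to the nonzero coefficients of $y_N$ and of the $B(y_N)$, $B\in\mathcal B$. This turns $y_N$ into a function $\tilde y_N$, holomorphic for $\tau$ in a sector.

The function $\tilde y_N$ and its derivatives are bounded by a power of $s$ whose exponent does not depend on $N$. Hence there is $b$, independent of $N$, such that $Q(\tilde y_N)=O(s^{b-3N})$ and the following holds for large $N$. If $y^*=\tilde y_N+O(s^{-N})$ on a sector in $\tau$ or in $s$, then for $B\in\mathcal B$
\begin{equation}\label{eq:B}
B(y^*)\sim\lt B(y)\ \text{ if }B(y)\ne0,\qquad B(y^*)=O(s^{b-N})\ \text{ otherwise}.
\end{equation}
Moreover, all partial derivatives of $Q$ at $y^*$ are $O(s^b)$, and so are the reciprocals of the terms $\lt B(y)$.

\emph{Step 2.} Expand $Q(\tilde y_N+v)$ in the $\partial_\tau^jv$. Consider the linear terms whose formal coefficients, taken at $y$, have the largest degree in $s$. Divide the equation by the coefficient of the one of highest order. By \eqref{eq:B}, these terms form an operator $L$ in $\tau$ that is tame in the sense of \S\ref{sec:ex}, with leading terms independent of $N$.

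The equation becomes $Lv=F[v]$. The constant term of $F$ is $O(e^{(2b-3N)\tau})$, its linear coefficients are $O(e^{-\epsilon\tau})$ for some $\epsilon>0$, and its other coefficients are $O(e^{2b\tau})$. For a suitable large $N$, Theorem~\ref{thm:flat} applies in the variable $\tau$. For any prescribed $M$ it gives $y^*=\tilde y_N+O(s^{-N})$ with $Q(y^*)=O(e^{-|\log s|^{M+1}})$.

\emph{Step 3.} Restrict to a sector in $s$. Expand $Q(y^*+v)$ in the $\partial_s^jv$ and divide by $S(y^*)$. By \eqref{eq:B}, the linear part is tame of order $r$, with leading terms determined by $y$. So $M$ can be fixed in advance such that Theorem~\ref{thm:ode} applies. It gives a zero $\tilde y=y^*+O(s^{-N})$ of $Q$, and \eqref{eq:B} holds for $\tilde y$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By (A2a), $P\in\C\{Y\}$. The definition of $\kappa$ makes $\ini_\kappa P$ inhomogeneous. By Lemmas~\ref{lem:zero} and~\ref{lem:lift}, $P$ has a zero $\hat w\in\LL$ of degree $\kappa$.

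Apply Proposition~\ref{prop:real} to $\hat w$ and the nonzero values at $\hat w$ of the $\partial P/\partial Y^{(j)}$. We obtain $\tilde w\in\A$ with $P(\tilde w)=0$ and $\tilde w\sim\lt\hat w$. The linearization of $(-1)^mP$ at $\tilde w$ is a tame operator $L$ of order $m$.

Put $w=\tilde w+v$ in \eqref{eq:w}. The result is $Lv=F[v]$, where for some $b$ the constant and linear coefficients of $F$ are $O(s^be^{-s/q})$ and the others are $O(s^b)$. Apply Theorem~\ref{thm:flat} with a suitable $N<1/q$. For any $M$ it gives $w_1=\tilde w+O(e^{-Ns})$ that solves \eqref{eq:w} up to $O(e^{-|s|^M})$.

Finally, expand \eqref{eq:w} at $w_1$. The coefficients are bounded by a power of $s$ that does not depend on $M$. By (A2a), those of the linear terms containing $\partial_x$ are exponentially small. For large $M$, Theorem~\ref{thm:pde} therefore gives an exact solution $w=\tilde w+O(e^{-Ns})$.

The function $u=t^\sigma w$ has the stated behavior. Since either $\sigma\notin\mathbb N$ or $\kappa>0$, no holomorphic function behaves in this way.
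\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:remov}]
We may assume $\kappa'\ge0$. Put $\epsilon=\min(1,\kappa-\kappa')$. Suppose that $w=O(s^\nu)$ with $0\le\nu\le\kappa'$. Then $\partial_s^j\partial_x^\alpha w=O(s^{\nu-j})$, and for $d\ge2$
\[
P_d(w)=O(s^{d\nu-\omega_d})=O(s^{\nu-1-\epsilon}).
\]
The linear part $P_1(w)$ is a nonzero multiple of $\partial_sw$ plus $O(s^{\nu-2})$. So \eqref{eq:w} gives $\partial_sw=O(s^{\nu-1-\epsilon})$, and $\nu$ can be replaced by $\max(\nu-\epsilon/2,0)$. After finitely many steps $\partial_sw$ is integrable, and $w$ has a holomorphic limit $b(x)$.

For small $t_0>0$ put $V(z,x)=t_0^{-l}u(t_0z,x)-z^lb(x)$. Its Cauchy data at $z=1$ tend to zero with $t_0$. It satisfies an equation $\partial_z^mV=\Phi(t_0,z,x,Z)$, where $Z=(\partial_z^j\partial_x^\alpha V)_{I_m}$ and $\Phi$ is holomorphic for $|z|\le4$. By \eqref{eq:two}, $\Phi=O(t_0+|Z|^2)$ for $|Z|\le1$.

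Choose $\eta=\eta(t_0)\to0$ such that $\eta^2$ bounds $t_0$ and the data. Then $V/\eta$ solves a Cauchy problem whose data and right-hand side are $O(\eta)$ on a fixed domain. By the Cauchy--Kovalevskaya theorem with its usual estimate of the domain of existence, $V$ is holomorphic for $|z-1|<2$ and $x$ near $x_0$, once $t_0$ is small. This disc contains $z=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:tang}]
Let $W^0(z,x)$ be the value of $W$ at $w_0$, with $z$ written for $\log t$. The component $W^0_{j,\alpha}$ has degree at most one in $z$, and is free of $z$ if $j>l$. Put
\[
H(t,z,x,Z)=\sum_{\mu,k}f_{\mu,k}(x)t^{\delta(\mu)+k}(W^0+Z)^\mu .
\]
This is $t^{m-l}f(t,x,U)$ at $U_{j,\alpha}=t^{l-j}(W^0+Z)_{j,\alpha}$. It is therefore holomorphic near $(t,x)=(0,x_0)$ and entire in $(z,Z)$. By (A3$'$), it contains only monomials $t^iz^p$ with $p\le K(1+i)$.

If $w_0+v$ solves \eqref{eq:w} with $v\in\Op$, it follows that $P(w_0)\to0$ as $t\downarrow0$. Being a polynomial in $\log t$, $P(w_0)$ vanishes.

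Conversely, let $P(w_0)=0$, and let $\sum c_{j,\alpha}(x)\vartheta^j\partial_x^\alpha$ be the linearization. Put $t=\tau^2$ and $v=\tau y$. After division by $\tau$, equation \eqref{eq:w} reads
\[
\sum c_{j,\alpha}(x)\Bigl(\frac{\tau\partial_\tau+1}2\Bigr)^j\partial_x^\alpha y=F .
\]
Here $\tau F$ is $H(\tau^2,z,x,\tau Z)$ with its terms of order $0$ and $1$ in $\tau$ removed, evaluated at $z=2\log\tau$ and $Z_{j,\alpha}=[\vartheta+l+\frac12;j]\partial_x^\alpha y$. Thus $F$ contains only monomials $\tau^kz^p$ with $k\ge1$ and $p\le2Kk$. The polygon of the operator is unchanged, and $x_0$ is still regular. Theorem~\ref{thm:nonfuchs} gives $y\in\Op$.
\end{proof}

\section{Nonlinear wave equations}

Consider $\square u=g(y_0,x;u,\partial_{y_0}u,\nabla_xu)$, where $\square=\partial_{y_0}^2-\Delta_x$. Let $g$ be a polynomial in $u$ and its gradient, with holomorphic coefficients, of degree two in the gradient. Denote by $g_2$ its part of degree two in the gradient. Let $\psi$ be holomorphic with $\Psi=1-\sum(\partial_{x_i}\psi)^2\ne0$, and suppose that
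\[
g_2(\psi(x),x;z,1,-\nabla\psi(x))=c(x)z^p+\text{lower powers of }z,\qquad c\not\equiv0.
\]

\begin{theorem}
Put $t=y_0-\psi(x)$. Near almost every point of $t=0$ there is a solution with
\[
u\sim\Bigl(\frac{(p+1)\Psi(x)}{c(x)}\log\frac1t\Bigr)^{1/(p+1)}.
\]
Every solution in $\A$ that is $O(|\log t|^{\kappa'})$ with $\kappa'<1/(p+1)$ extends holomorphically across $t=0$.
\end{theorem}

\begin{proof}
In the coordinates $(t,x)$ the equation has the form \eqref{eq:main} with $\sigma=0$, and
\[
P(w)=\vartheta^2w-\vartheta w-\Psi^{-1}(cw^p+\cdots)(\vartheta w)^2.
\]
So (A2a) holds and $\kappa=1/(p+1)$. The polynomial of Remark~\ref{rem:lead} is $\kappa a-\kappa^2\Psi^{-1}ca^{p+2}$. Apply Theorems~\ref{thm:main} and~\ref{thm:remov}.
\end{proof}

The case $p=0$ gives the leading term found in \cite[\S3]{TY}. For $p>0$, condition (A2b) fails and the growth is slower than $\log t$.

\part{Singular equations of non-Fuchsian type}\label{part:two}

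\section{Existence theorems}\label{sec:ex}

In the first three theorems, $\C$ is as in \S\ref{sec:red}, and $F$ is a polynomial over $\A$ in finitely many variables $Z_{j,\alpha}$. We write $F[v]$ for its value at $Z_{j,\alpha}=\partial_s^j\partial_x^\alpha v$. An operator
\[
L=\partial_s^r+\sum_{j<r}c_j\partial_s^j,\qquad c_j\in\A,
\]
is \emph{tame} if each $c_j$ either satisfies $c_j\sim\hat c_j$ for a term $\hat c_j$, or is $O(s^{-r})$. In the latter case we put $\hat c_j=0$.

\begin{theorem}\label{thm:flat}
Let $L$ be tame, and let $N>0$ be a rational number outside a finite set determined by the $\hat c_j$. Suppose that for some $\epsilon>0$ and all $d\geq0$, the coefficients of degree $d$ in $F$ are $O(e^{((d-1)N-\epsilon)s})$. Then for every $M$ there is $v\in\A$ with
\[
v=O(e^{-Ns}),\qquad Lv-F[v]=O(e^{-|s|^M}).
\]
\end{theorem}

\begin{theorem}\label{thm:ode}
Let $L$ be tame of order $r$. Suppose that $F$ involves only the $Z_{j,0}$ with $j\le r$, has no linear part, and has polynomially bounded coefficients. There is $M$, determined by the $\hat c_j$, such that if $F[0]=O(e^{-|\log s|^M})$, then $Lv=F[v]$ has a solution in $\A$ that decays faster than every power of $s$.
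\end{theorem}

\begin{theorem}\label{thm:pde}
Suppose that $F$ involves only the $Z_{j,\alpha}$ with $(j,\alpha)\in I_m$, and that its coefficients are $O(s^b)$ with $b\in\mathbb N$. Suppose also that the coefficients of the linear terms with $\alpha\ne0$ are $O(s^{-2m-1})$, and that $F[0]=O(e^{-|s|^{b+3}})$. Then $\partial_s^mv=F[v]$ has a solution $v=O(e^{-s^{b+2}})$ in $\A$.
\end{theorem}

The fourth theorem allows arbitrary tangential derivatives in the indicial part.

\begin{theorem}\label{thm:nonfuchs}
Let $\mathcal L=\sum_{j+|\alpha|\le m}c_{j,\alpha}(x)\vartheta^j\partial_x^\alpha$, where $c_{m,0}$ is a nonzero constant, and let $x_0$ be regular for $\mathcal L$. Let
\[
F(t,z,x,Z)=\sum_{k\ge1}\sum_{p\le Kk}F_{k,p}(x,Z)t^kz^p
\]
be holomorphic near $(0,0,x_0,0)$. Then the equation
\[
\mathcal Lv=F\bigl(t,\log t,x,(\vartheta^j\partial_x^\alpha v)_{I_m}\bigr)
\]
has a solution in $\Op$.
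\end{theorem}

\section{Preparatory lemmas}

\begin{lemma}\label{lem:inv}
Let $L$ be tame. Let $\Omega=Ns$, with $N>0$ rational and outside a finite set, or $\Omega=(\log s)^M$, with $M$ a large integer. Both restrictions depend only on the $\hat c_j$. Fix a small $\theta$. For all large $T$ and small $R$, the operator $L_\Omega=e^\Omega Le^{-\Omega}$ has a linear right inverse $Q$ on $\Sigma_{T,\theta}\times B_R$ with
\[
\sum_{j\le r}\sup|\partial_s^jQg|\le C\sup|s^rg|,
\]
where $C$ is independent of $T$ and $R$.
\end{lemma}

\begin{proof}
Let $\hat\lambda_1,\dots,\hat\lambda_r\in\LL$ be the roots of $X^r+\sum\hat c_jX^j$, and put $\lambda_i=\lt(\hat\lambda_i+\Omega')$. We exclude those $N$ for which $-N$ is the leading term of a root. We take $M\ge2$ so large that $\Omega'$ strictly dominates all roots of degree at most $-1$. Then $\lt\hat\lambda_i$ and $\Omega'$ are $O(\lambda_i)$, and $s\lambda_i\to\infty$. Moreover, either $\deg\lambda_i>-1$ or $\lambda_i=\Omega'$.

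Number the roots so that $\lambda_i=O(\lambda_{i+1})$, and put $\pi_j=|\lambda_{j+1}\cdots\lambda_r|$, with $\pi_r=1$.

\emph{Step 1.} Let $\lambda$ be one of the $\lambda_i$, and let $\mathfrak m$ be any term. We claim that if $|g|\le|\mathfrak m|$, then $v'-\lambda v=g$ has a solution, linear in $g$, with $|v|\le C|\mathfrak m/\lambda|$.

Let $z(x)$ be the coefficient of $\lambda$. From each point $s$ we draw a path in the sector along which $\re(\lambda\,ds)\ge c|\lambda\,ds|$, for a fixed $c>0$.
\begin{itemize}
\item If $\re z(x_0)>0$, go horizontally to $+\infty$.
\item If $\re z(x_0)<0$, go straight to the vertex $T$.
\item If $z(x_0)$ is imaginary, then $\deg\lambda>-1$. Say $z(x_0)\in-i\mathbb R_+$; the other sign is symmetric. Go vertically up to the real axis if $\operatorname{Im}s<0$, and then to infinity in the direction $e^{i\theta}$.
\end{itemize}
On the last ray $0\le\arg s\le\theta$. Up to an error that is small for large $T$ and small $R$, the argument of $\lambda\,ds$ there is $-\pi/2+\theta+(\deg\lambda)\arg s$. This exceeds $-\pi/2$ by at least $\min(1,1+\deg\lambda)\theta$.

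Let $\Phi'=\lambda$, and put $v=-e^\Phi\int e^{-\Phi}g\,ds$, the integral being taken along the path from $s$. The logarithmic derivative of $\mathfrak m/\lambda$ is $O(1/s)=o(\lambda)$. So along the path, $h=|e^{-\Phi}\mathfrak m/\lambda|$ decreases at a rate at least $c|\lambda|h/2$. This gives $|v|\le(2/c)|\mathfrak m/\lambda|$. By Cauchy's theorem the integral depends only on the common end of the paths, so $v$ is holomorphic. The claim is proved.

\emph{Step 2.} Let $L_0=(\partial_s-\lambda_r)\cdots(\partial_s-\lambda_1)$ and $|g|\le|s|^{-r}$. Put $v_r=g$ and solve $(\partial_s-\lambda_i)v_{i-1}=v_i$ successively by Step 1. Then $L_0v_0=g$ and $|v_i|\le C|s|^{-r}/\pi_i$. Since $\partial_s^k\lambda_i=O(\lambda_is^{-k})$, we have
\[
\partial_s^jv_0=v_j+\sum_{i<j}O(|\lambda_{i+1}|^{j-i})v_i .
\]
Therefore $|\partial_s^jv_0|\le C|s|^{-r}/\pi_j$, which is bounded.

\emph{Step 3.} We have $c_j=O(\pi_j)$, $c_j-\hat c_j=o(\pi_j)$, and $\pi_i|\Omega'|^{i-j}=O(\pi_j)$ for $i\ge j$. Differentiating $\Omega'$ or a $\lambda_i$ gains a factor $O(1/s)=o(\Omega')$. Hence, modulo $o(\pi_j)$, the coefficient of $\partial_s^j$ in $L_\Omega$ is that of $X^j$ in $\prod(X-\hat\lambda_i-\Omega')$. The same is true for $L_0$. So
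\[
L_\Omega-L_0=\sum_{j<r}o(\pi_j)\partial_s^j .
\]
By Step 2, a Neumann series gives $Q$ for large $T$.
\end{proof}

The next lemma constructs a weight for Taylor coefficients. With it, $\partial_{x_1}$ will act on monomials of degree $N$ like a number of modulus $\xi(k,N)$. The point is that $\xi$ jumps over the characteristic roots, while the weight remains submultiplicative.

\begin{lemma}\label{lem:weight}
Let $p(\lambda,\zeta)=\sum p_d(\lambda)\zeta^d$ be a nonzero polynomial. There are $\eta,\varrho\in(0,1)$ and $C>0$ with the following properties. On the circles $\Gamma_k=\{|\lambda-k|=\eta k\}$, $k\ge1$, we have $|p_d(\lambda)|\ge k^{\deg p_d}/C$ whenever $p_d\not\equiv0$. For each small $r>0$ there is a function $\psi(k,N)$, defined for $k\geq1$ and real $N\ge0$, such that:
\begin{itemize}
\item[(i)] $\psi(k+k',N+N')\ge\psi(k,N)+\psi(k',N')$ and $\psi(k,0)=0$. Also, $\psi$ is nondecreasing and $C$-Lipschitz in $N$.
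\item[(ii)] Put $\xi(k,N)=(N/r)\exp(\psi(k,N)-\psi(k,N-1))$. If $\lambda\in\Gamma_k$ and $p(\lambda,\zeta)=0$, there is $N_*\ge0$ such that, for $N\ge k$,
\[
\xi(k,N)\le\varrho|\zeta|\quad\text{if }N\le N_*,\qquad|\zeta|\le\varrho\,\xi(k,N)\quad\text{if }N\ge N_*+1.
\]
\end{itemize}
\end{lemma}

\begin{proof}
For small $\eta$, no $\Gamma_k$ meets a zero of a nonzero $p_d$. This gives the first assertion.

By Puiseux's theorem, as $\lambda\to\infty$ each root is either $O(\lambda)$ or satisfies $|\zeta|\sim A_i|\lambda|^{\rho_i}$. Here $(A_i,\rho_i)$ runs over finitely many distinct pairs with $A_i>0$ and $\rho_i>1$. If there are none, take $\psi=0$ and use the last paragraph of the proof. Otherwise, choose $Y>2\max A_i/A_j$, and then $c\in(0,1)$ with $(1-c)(2^{\rho_i}-1)\ge1+cY$ for all $i$. Define
\[
\Psi_0(K,N)=K+c\min\{YK,(N-K)_+\},\qquad\Psi(K,N)=\min\{YN,\Psi_0(K,N)\}.
\]
The function $\Psi_0-(1-c)K$ is nondecreasing in both variables, and $\Psi_0\le(1+cY)K$. So for $B>0$, $\rho=\rho_i$ and $k'\le k$,
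\begin{align*}
\Psi_0(B(k+k')^\rho,N+N')-\Psi_0(Bk^\rho,N)&\ge(1-c)(2^\rho-1)Bk'^\rho\\
&\ge\Psi_0(Bk'^\rho,N').
\end{align*}
A minimum of superadditive functions is superadditive. Hence $\Psi(Bk^\rho,N)$ is superadditive in $(k,N)$. Its slope in $N$ takes the values $Y,0,c,0$ in this order, changing at $N/K=1/Y$, $1$ and $Y+1$.

For a small $\epsilon>0$ put
\[
h_i=Y\,\#\{j;\ \rho_j>\rho_i\}+c\,\#\{j;\ \rho_j=\rho_i,\ A_j<A_i\},
\]
\[
K_i=rA_ie^{-\epsilon(h_i+c/2)}k^{\rho_i},\qquad\psi(k,N)=\epsilon\sum_i\Psi(K_i,N).
\]
Then (i) holds, and the slope of $\psi$ is $O(\epsilon)$ everywhere. The ratios $K_i/K_j$ do not depend on $r$. So there are $\tau>0$ and $k_0$, independent of $r$ and of small $\epsilon$, such that for $k\ge k_0$ the slope equals
\[
\epsilon h_i\ \text{ on }(e^{-2\tau}K_i,K_i),\qquad\epsilon(h_i+c)\ \text{ on }(K_i,e^{2\tau}K_i).
\]
Enlarge $k_0$ so that $N-1\ge e^{-\tau}N$ for $N\ge k_0$. For $N\geq k\ge k_0$ we obtain
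\[
\xi\le e^{-\epsilon c/2}A_ik^{\rho_i}\ \text{ if }N\le K_i,\qquad\xi\ge e^{\epsilon c/2}A_ik^{\rho_i}\ \text{ if }N\ge K_i+1.
\]
For $|\log(N/K_i)|\le\tau$ this follows from the two slopes. For the other $N$ it follows from the bound $O(\epsilon)$, once $\epsilon$ is fixed small compared with $\tau$.

Put $\varrho=e^{-\epsilon c/4}$ and decrease $\eta$. Then every root over every $\Gamma_k$ is of one of two kinds. Either $k\ge k_0$ and $|\zeta|$ is within a factor $1/\varrho$ of some $A_ik^{\rho_i}$; we then take $N_*=K_i$. Or $|\zeta|\le C'k$, with $C'$ independent of $r$.

For roots with $|\zeta|\le C'k$ we take $N_*=0$. Since $\xi\ge k/r$, (ii) holds for small $r$.
\end{proof}

\section{Proofs of Theorems~\ref{thm:flat}--\ref{thm:pde}}

\begin{proof}[Proof of Theorem~\ref{thm:flat}]
We may assume that $M$ is a positive integer. Put $\Omega=Ns$ and $v=e^{-\Omega}y$. The equation becomes
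\[
E(y):=L_\Omega y-G[y]=0,
\]
and all coefficients of $G$ are $O(e^{-\epsilon s})$. Define
\[
T_k=T+k^{1/(M+2)},\qquad R_k=\frac R2\Bigl(1+\frac1{k+1}\Bigr),\qquad\Delta_k=\Sigma_{T_k,\theta}\times B_{R_k}.
\]
Let $Q_k$ be the right inverse of Lemma~\ref{lem:inv} on $\Delta_k$. Put $y_0=0$, and on $\Delta_k$ put $y_{k+1}=y_k-Q_kE(y_k)$. Then $E(y_{k+1})=G[y_k]-G[y_{k+1}]$.

Let $e_k=\sup_{\Delta_k}|s^rE(y_k)|$. The distance from $\Delta_{k+1}$ to the boundary of $\Delta_k$ is at least $c(k+1)^{-2}$. By Cauchy's inequalities, the derivatives of $y_{k+1}-y_k$ occurring in $G$ are at most $C(k+1)^Ce_k$ on $\Delta_{k+1}$. As long as those of $y_k$ and $y_{k+1}$ are bounded by $1$, we get
\[
e_{k+1}\le C(k+1)^Ce^{-\epsilon T_{k+1}/2}e_k\le e_k/2
\]
for large $T$, uniformly in $k$. Since $e_0\to0$ as $T\to\infty$, induction shows that both bounds hold for all $k$.

It remains to patch the $y_k$ together. Let $S=\{|\arg s|<\theta',\ \re s>2T+1\}$. Take $\theta'$ so small that $2\tan\theta'<\tan\theta$ and $\re s^{M+1}\ge|s|^{M+1}/2$ on $S$. Then $S\cap\{\re s\ge2T_k\}\subset\Sigma_{T_k,\theta}$. Let $\chi$ be smooth, equal to $0$ on $(-\infty,0]$ and to $1$ on $[1,\infty)$. On $S\times B_{R/2}$ put
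\[
Y=\sum_k\chi(\re s-2T_k)(y_{k+1}-y_k).
\]
Given a large $s_0\in S$, let $k$ be the largest integer with $2T_k\le\re s_0-2$. Then $k\ge c|s_0|^{M+2}$. Within distance $1$ of $s_0$, both $Y-y_{k+1}$ and $\partial_{\bar s}Y$ are $O(2^{-k})$. Consequently
\[
y=Y-\frac{e^{-s^{M+1}}}\pi\int_S\frac{e^{z^{M+1}}\partial_{\bar z}Y(z,x)}{s-z}\,dA(z)
\]
is holomorphic in $(s,x)$, and the integral is bounded. Near $s_0$ we have $y-y_{k+1}=O(e^{-|s|^{M+1}/2})$ and $E(y_{k+1})=O(2^{-k})$. By Cauchy's inequalities, $E(y)=O(e^{-|s|^M})$ on a smaller domain. As $y$ is bounded, the theorem follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ode}]
Take $M\ge3$ such that Lemma~\ref{lem:inv} applies to $\Omega=(\log s)^{M-1}$. For $v=e^{-\Omega}y$ the equation becomes $L_\Omega y=G[y]$, and all coefficients of $G$ decay faster than every power of $s$. For large $T$, the map $g\mapsto G[Qg]$ is a contraction of the unit ball of the norm $\sup|s^rg|$. If $g$ is its fixed point, take $y=Qg$.
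\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:pde}]
Let $x_0=0$ and $M=b+2$. We work on $\Sigma=\Sigma_{T,\theta}$ with $\theta$ small, and assume that the estimates for $F$ hold on $\Sigma\times B_{2R}$. For $g=\sum g_\beta(s)x^\beta$ put
\[
\|g\|=\sum_\beta\sup_\Sigma\varpi_{|\beta|}|g_\beta|,\qquad\varpi_k(s)=R^k\exp\Bigl(\re s^M-\frac k{\re s}\Bigr).
\]
Then $\|e^{s^M}gh\|\le\|g\|\,\|h\|$. Multiplication by a function $c$ bounded on $\Sigma\times B_{2R}$ has norm at most $2^n\sup|c|$.

Let $Jg=-\int_s^{+\infty}g$, the path being horizontal. On horizontal lines, $\log\varpi_k$ increases at a rate at least $\Lambda_k=|s|^{M-1}+k|s|^{-2}$, while $\log\Lambda_k$ varies at a rate $O(1/s)$. So for large $T$ and $i<m$,
\[
|g|\le\Lambda_k^{-i}/\varpi_k\quad\Longrightarrow\quad|Jg|\le2\Lambda_k^{-i-1}/\varpi_k .
\]
On monomials of degree $k$, the operator $\partial_x^\alpha$ costs a factor at most $Ck^{|\alpha|}\le C(|s|^2\Lambda_k)^{|\alpha|}$. Since $|\alpha|\le m-j$ and $j<m$ on $I_m$, we obtain
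\[
\|s^{-2m}\partial_s^j\partial_x^\alpha J^mg\|\le C\|g\|,\qquad\|s^{M-1}\partial_s^jJ^mg\|\le C\|g\|.
\]
Consider $g\mapsto F[J^mg]$. Its linear part has norm $O(1/T)$, and its constant term tends to zero as $T\to\infty$. Each nonlinear term gains a factor $e^{-s^M}$, which absorbs all powers of $s$. For large $T$ the map is thus a contraction of the unit ball. If $g$ is its fixed point, take $v=J^mg$.
\end{proof}

\section{Proof of Theorem~\ref{thm:nonfuchs}}

Let $x_0=0$. By regularity, after a linear change of $x$ we may assume that $c_{j,(d,0,\dots,0)}(0)\ne0$ for every vertex $(j,d)$. Put
\[
p(\lambda,\zeta)=\sum c_{j,(d,0,\dots,0)}(0)\lambda^j\zeta^d,\qquad\mathcal L_0=p(\vartheta,\partial_{x_1}).
\]
Then $\deg p_d=j$ at each vertex $(j,d)$. Apply Lemma~\ref{lem:weight} to $p$, and put $R=(r,\sqrt r,\dots,\sqrt r)$. Below, $t_1>0$ is a further small parameter, and constants $C$ depend on neither $r$ nor $t_1$.

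\emph{Step 1: the spaces.} Consider series $g=\sum_{k\ge1,\,\beta}g_{k,\beta}\,x^\beta/\beta!$, where $g_{k,\beta}$ is a complex measure on the disc $|\lambda-k|\le\eta k$, with total variation $|g_{k,\beta}|$. With $N=|\beta|+2mk$, define for $e\in\{m,2m\}$
\[
\|g\|_e=\sum_{k,\beta}|g_{k,\beta}|\;t_1^kR^\beta\,\frac{(2mk)!}{N!}\,e^{-\psi(k,N)}\Bigl(\frac N{2mk}\Bigr)^e .
\]
We say that $g$ represents the function $\sum(x^\beta/\beta!)\int t^\lambda dg_{k,\beta}(\lambda)$. We have $\psi\le CN$, $\beta!(2mk)!/N!\ge(n+1)^{-N}$ and $|t^\lambda|\le(|t|e^{\eta|\log t|})^k$. So a series of finite norm represents an element of $\Op$. Products of functions correspond to convolution of measures, and $\vartheta$ corresponds to multiplication by $\lambda$.

Multiplication by $x_i$ has norm at most $3R_i$. We also have
\begin{equation}\label{eq:alg}
\|gg'\|_m\le\|gg'\|_{2m}\le4^m\|g\|_m\|g'\|_m .
\end{equation}
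To see this, replace the factor $\frac{(2mk)!}{N!}(N/2mk)^e$ by $(2mk-e)!/(N-e)!$. This does not decrease the norm, and for $e=m$ it increases it by a factor at most $2^m$. The monomial $x^\beta$ now carries the reciprocal of the multinomial coefficient of $(\beta,2mk-e)$. Multinomial coefficients are supermultiplicative and $\psi$ is superadditive, so \eqref{eq:alg} follows.

Lowering $\beta_i$ by one multiplies the weight, apart from its last factor, by $r\xi(k,N)/R_i$. Since $N/r\le\xi\le CN/r$, it follows that
\begin{equation}\label{eq:der}
\|\vartheta^j\partial_x^\alpha g\|_e\le Cr^{(|\alpha|-\alpha_1)/2}\,\|k^j(N/r)^{|\alpha|}g\|_e .
\end{equation}

\emph{Step 2: a right inverse of $\mathcal L_0$.} Let $\Pi$ sweep each measure onto the circle $\Gamma_k$ by the Poisson kernel. It increases no norm and does not change the function represented.

Fix $\lambda\in\Gamma_k$, a root $\zeta$ of $p(\lambda,\cdot)$, and the number $N_*$ of Lemma~\ref{lem:weight}. Let $\mathbf e_h$ denote $x^\beta/\beta!$ with $\beta_1$ replaced by $\beta_1+h$. Define
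\[
Q_\zeta\mathbf e_0=-\sum_{h=0}^{\beta_1}\zeta^{-h-1}\mathbf e_{-h}\quad\text{if }N\le N_*,\qquad Q_\zeta\mathbf e_0=\sum_{h\ge1}\zeta^{h-1}\mathbf e_h\quad\text{if }N>N_*.
\]
Then $(\partial_{x_1}-\zeta)Q_\zeta$ is the identity. Apart from the last factor of the weight, Lemma~\ref{lem:weight}(ii) shows that the $h$-th summand has norm at most $C\varrho^h(|\zeta|+N/r)^{-1}$ times that of $\mathbf e_0$.

Both that last factor and any product of at most $m$ factors $|\zeta'|+N/r$ change by at most $(1+h)^{C}$ when $N$ changes by $h$. The geometric decay absorbs this. So for any such product $\mathfrak p$,
\[
\|\mathfrak p\,(|\zeta|+N/r)\,Q_\zeta g\|_{2m}\le C\|\mathfrak p\,g\|_{2m}.
\]

Let $d_*$ be the degree of $p$ in $\zeta$. Label the roots $\zeta_1,\dots,\zeta_{d_*}$ and their numbers $N_*$ as Borel functions of $\lambda$, and put
\[
Q=p_{d_*}(\lambda)^{-1}Q_{\zeta_1}\cdots Q_{\zeta_{d_*}}\Pi .
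\]
Then $\mathcal L_0Q=\Pi$. If $(j,d)$ lies in the polygon and $X=N/r\ge1$, then on $\Gamma_k$
\[
k^jX^d\le\max_{\text{vertices }(j',d')}k^{j'}X^{d'}\le C\sum_{d'}|p_{d'}(\lambda)|X^{d'}\le C|p_{d_*}(\lambda)|\prod_i(|\zeta_i|+X).
\]
Therefore
\begin{equation}\label{eq:Q}
\|k^j(N/r)^dQg\|_{2m}\le C\|g\|_{2m}\quad\text{for all $(j,d)\in\mathbb N^2$ in the polygon.}
\end{equation}

\emph{Step 3: the fixed point.} Every term of $\mathcal L-\mathcal L_0$ either contains a derivative $\partial_{x_i}$ with $i\ge2$, or has a coefficient vanishing at $0$. By \eqref{eq:der} and \eqref{eq:Q},
\[
\|(\mathcal L-\mathcal L_0)Qg\|_{2m}\le C\sqrt r\,\|g\|_{2m}.
\]
Fix $r$ so small that $C\sqrt r\le1/2$, and that the polydisc of polyradius $6R$ lies within the domain of the coefficients. From now on, constants may depend on $r$.

For $j+|\alpha|\le m$ we have $k^jN^{|\alpha|}\le Ck^m(N/2mk)^m$. Using \eqref{eq:Q} at the vertex $(m,0)$, we get
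\[
\|\vartheta^j\partial_x^\alpha Qg\|_m\le C\|g\|_{2m}.
\]
By Cauchy's formula, $t^k(\log t)^p$ is represented by a measure on $\Gamma_k$ of total variation $p!/(\eta k)^p$. For $p\le Kk$, both of its norms are thus at most $(Ct_1)^k$.

The coefficient of $t^kz^pZ^\nu$ in $F$ is bounded by $C^{1+k+p+|\nu|}$. Write $F[Qg]$ for the result of inserting the derivatives of $Qg$ into $F$. By \eqref{eq:alg}, there is a ball $\|g\|_{2m}\le\varepsilon$, with $\varepsilon$ independent of $t_1$, on which $g\mapsto F[Qg]$ is $O(t_1)$ in the norm $\|\cdot\|_{2m}$ and has Lipschitz constant $O(t_1)$. For small $t_1$, the equation
\[
g=F[Qg]-(\mathcal L-\mathcal L_0)Qg
\]
therefore has a solution. Since $g$ and $\Pi g=\mathcal L_0Qg$ represent the same function, the function $v\in\Op$ represented by $Qg$ solves the equation of Theorem~\ref{thm:nonfuchs}. \qed

\end{document}
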